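\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{A short proof of Matsuoka's formula for the generalized Lefschetz number on punctured disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matsuoka expressed the generalized Lefschetz number of an orientation-preserving homeomorphism of a punctured disk, preserving the outer boundary, as a sum over partitions of a cyclically ordered set. We give a short proof of this formula by choosing a basis of the fundamental group adapted to the braid of the homeomorphism. In this basis, the sum is obtained term by term from a single linear recurrence for Fox derivatives.
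\end{abstract}

\section{Introduction}

The generalized Lefschetz number $\calL(f)$ of a self-map $f$ records the index of each of its fixed point classes, and so determines both the Lefschetz number and the Nielsen number. On a surface with boundary, a theorem of Fadell and Husseini \cite{fh} expresses it through the trace of the Fox Jacobian matrix of the induced map on the fundamental group. To obtain a closed formula for a family of maps, one must still evaluate this trace, whose terms lie in a non-commutative group ring.

Matsuoka \cite[Theorem 1]{mat09} did so for all orientation-preserving homeomorphisms of a compact punctured disk which preserve the outer boundary circle. Up to conjugation and full twists, the braid of such a homeomorphism is described by a sequence $(i_1,\ldots,i_d)$ of positive integers. His formula gives $\calL(f)$ as a sum over the partitions of $\Z_d$ into short blocks of consecutive elements. It refines his earlier formula \cite{mat93} for the trace of the reduced Burau matrix. Related trace formulas are known for the forcing relation of braids \cite{jz} and for loop braids \cite{mak}, but the only proof of the partition formula that we know is the original one.

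That proof, in \cite[Section 5]{mat09}, uses the same basis of the fundamental group for every braid. After removing the conjugation and the full twists, it computes the Jacobian matrix for $d=1$ according to the parity of $i_1$, proves cancellation identities, and finds every entry of the matrix for general $d$ by induction. The diagonal entries are then regrouped into partitions modulo Reidemeister equivalence.

In this paper, we prove the same formula (Theorem 1) with a basis that depends on the braid. The images of one generator under the successive tails of the braid word form a sequence $z_1,z_2,\ldots$. If there are $n$ punctures, any $n-1$ consecutive terms together with the boundary loop form a basis (Lemma 1). The Fox derivatives of the sequence satisfy a linear recurrence of order $n-1$, and its coefficients are exactly Matsuoka's block weights (Lemma 2). Iterating the recurrence produces each partition once, with its factors already in the right order. Thus no cancellation or regrouping is needed, and the conjugation and the full twists require no separate reduction.

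The statement and its notation are due to Matsuoka, and we share with his proof the use of the Fadell--Husseini theorem as the starting point. None of the lemmas of \cite{mat09} is used. Our choice of basis imitates the use of a cyclic vector to put a linear map in companion form, and the expansion of a linear recurrence as a sum over sequences of steps is classical (see e.g.\ \cite{cl}).

Section 2 recalls the definition of $\calL(f)$, Section 3 states the formula, and Section 4 contains the whole proof.

\section{Generalized Lefschetz number}

We refer to \cite{jia} for Nielsen fixed point theory. Let $f$ be a self-map of a connected finite cell complex $X$, and put $\pi=\pi_1(X,x_0)$. A \emph{base path} $\tau$ from $x_0$ to $f(x_0)$ determines the endomorphism $f_\pi:[l]\mapsto[\tau(f\circ l)\tau^{-1}]$ of $\pi$.

For an endomorphism $\psi$ of $\pi$, the \emph{Reidemeister class} of $w\in\pi$ is the set $\{\psi(u)wu^{-1}\mid u\in\pi\}$. We write $\calR(\psi)$ for the set of these classes, and $\Phi_\psi:\Z\pi\to\Z\calR(\psi)$ for the additive map sending each element of $\pi$ to its class. It satisfies
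\begin{equation}\label{eq:cyclic}
\Phi_\psi(\psi(u)w)=\Phi_\psi(wu)\qquad(u,w\in\pi).
\end{equation}
A fixed point $x$ of $f$ determines the class of $[\tau(f\circ l)l^{-1}]$ in $\calR(f_\pi)$, where $l$ is any path from $x_0$ to $x$. Let $\Fix_\alpha(f)$ be the set of fixed points with class $\alpha$, and let $\ind$ denote the fixed point index.

\begin{Definition}
The \emph{generalized Lefschetz number} of $f$ is the finite sum
\[
\calL(f)=\sum_{\alpha\in\calR(f_\pi)}\ind(\Fix_\alpha(f))\,\alpha\in\Z\calR(f_\pi).
\]
\end{Definition}

\section{The formula on punctured disks}

Let $n\ge3$, and let $D_n$ be a closed disk $D$ from which the interiors of $n$ disjoint interior closed disks have been removed. Take $x_0\in\partial D$. The group $F_n=\pi_1(D_n,x_0)$ is free on the standard loops $\xi_1,\ldots,\xi_n$ around the holes, hence also on the elements $a_i=\xi_1\cdots\xi_i$ $(1\le i\le n)$. Put $a_0=1$.

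The braid group $B_n$, with standard generators $\sigma_1,\ldots,\sigma_{n-1}$, acts on $F_n$ by Artin's representation (see \cite{bir}):
\[
a_i^{\sigma_i}=a_{i+1}a_i^{-1}a_{i-1},\qquad a_j^{\sigma_i}=a_j\quad(j\ne i).
\]
This is a right action, $w^{\beta\beta'}=(w^\beta)^{\beta'}$, and we extend it linearly to $\Z F_n$. Every braid fixes $a_n$. Let $\rho=\sigma_{n-1}\cdots\sigma_1$. The full twist $\theta=\rho^n$ is central in $B_n$, and we have
\begin{equation}\label{eq:action}
a_i^\rho=a_{i+1}a_1^{-1}\quad(0\le i\le n-1),\qquad
w^\theta=a_nwa_n^{-1}\quad(w\in F_n).
\end{equation}
The first equality follows by applying $\sigma_{n-1},\ldots,\sigma_1$ in turn. It holds for all $i\ge0$ if we set $a_{n+i}=a_na_i$. Hence $a_i^{\rho^k}=a_{i+k}a_k^{-1}$, and $k=n$ gives the second equality.

Let $f$ be an orientation-preserving homeomorphism of $D_n$ with $f(\partial D)=\partial D$. Choose an isotopy $\{f_t\}$ of $D$ from the identity to an extension of $f$. The motion of the holes traces a braid $\beta(f)\in B_n$. For the base path $\tau(t)=f_t(x_0)$, the classical geometric description of Artin's representation says that $f_\pi(w)=w^{\beta(f)}$.

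Put $\beta(i)=\sigma_1^i\rho$. For a sequence $I=(i_1,\ldots,i_d)$ of positive integers with $d\ge1$, put
\[
\beta(I)=\beta(i_1)\cdots\beta(i_d),\qquad
\beta_l=\beta(i_l)\cdots\beta(i_d)\quad(1\le l\le d).
\]
Every braid has the form $\gamma^{-1}\theta^\mu\beta(I)\gamma$ with $\gamma\in B_n$ and $\mu\in\Z$ (\cite{mat93}, \cite[Proposition 1]{mat09}). This fact shows that the theorem below applies to every $f$; it plays no part in the proof.

\begin{Definition}
Let $\Z_d=\{1,\ldots,d\}$, ordered cyclically. For $p,q\in\Z_d$, the \emph{block} $B=[p,q]$ is $(p,\ldots,q)$ if $p\le q$, and $(p,\ldots,d,1,\ldots,q)$ if $p>q$. We call $p$ its \emph{initial element}, and the number $|B|$ of its terms its \emph{length}. A \emph{partition} of $\Z_d$ is a set of blocks of length at most $n-1$ such that each element of $\Z_d$ occurs in exactly one of them. The set of partitions is denoted by $\calP(d)$.
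\end{Definition}

For $r,j\ge0$, put
\[
c_{2r}=a_2^r,\qquad c_{2r+1}=a_1a_2^r,\qquad g_j=(-1)^{j+1}c_j.
\]
For a block $B=[p,q]$, let $\omega(B)=\beta_q$ if $p\le q$, and $\omega(B)=\beta_q\beta(I)^{-1}$ if $p>q$. The weight of $B$ is
\[
W_I(B)=\begin{cases}
(g_0+\cdots+g_{i_p-2})^{\beta_p}\,a_{|B|+1}^{\omega(B)}&\text{if }|B|<n-1,\\[1mm]
g_{i_p}^{\beta_p}\,a_{n-1}^{\omega(B)}&\text{if }|B|=n-1.
\end{cases}
\]
Here and below, empty sums are $0$ and empty products are $1$; in particular, the first line is $0$ when $i_p=1$. For $\calB=\{B_1,\ldots,B_s\}\in\calP(d)$, with the blocks listed in increasing order of their initial elements, put
\[
W_I(\calB)=W_I(B_1)\cdots W_I(B_s)\in\Z F_n.
\]

\begin{Theorem}[Matsuoka]
Let $f$, $\{f_t\}$ and $\tau$ be as above. If $\beta(f)=\gamma^{-1}\theta^\mu\beta(I)\gamma$ with $\gamma\in B_n$, $\mu\in\Z$, and $I=(i_1,\ldots,i_d)$ a sequence of positive integers, then
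\[
\calL(f)=-\Phi_{\beta(f)}\biggl(a_n^\mu\sum_{\calB\in\calP(d)}W_I(\calB)^\gamma\biggr).
\]
\end{Theorem}

\section{Proof of Theorem 1}

A \emph{derivation} is a map $\partial:F_n\to\Z F_n$ satisfying $\partial(uw)=\partial u+u\,\partial w$. This rule implies $\partial(u^{-1})=-u^{-1}\partial u$. For a basis $u_1,\ldots,u_n$ of $F_n$, the Fox derivative $\partial/\partial u_j$ is the derivation sending $u_j$ to $1$ and the other basis elements to $0$ \cite{fox}. The theorem of Fadell and Husseini \cite[Theorem 2.3]{fh} states that, for any self-map $f$ of $D_n$,
\begin{equation}\label{eq:FH}
\calL(f)=\Phi_{f_\pi}(1-\tr J),\qquad J=\bigl(\partial f_\pi(u_i)/\partial u_j\bigr)_{1\le i,j\le n}.
\end{equation}
Any basis may be used here. Indeed, by the chain rule, passing to a basis $u'_1,\ldots,u'_n$ replaces $J$ with $f_\pi(P)JP^{-1}$, where $P=(\partial u'_i/\partial u_j)$, and by \eqref{eq:cyclic} this does not change $\Phi_{f_\pi}(\tr J)$.

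We first choose the basis. Extend $I$ periodically by $i_{l+d}=i_l$, and define $\beta_l$ for all $l\ge1$ by continuing the relation $\beta_l=\beta(i_l)\beta_{l+1}$. Then $\beta_{d+1}=1$, and so $\beta_{l+d}=\beta_l\beta(I)^{-1}$ for all $l\ge1$. Put
\[
\gamma_l=\beta_l\gamma,\qquad z_l=a_1^{\gamma_l}\qquad(l\ge1).
\]
Since $\theta$ is central, we have $\gamma_{l+d}\,\beta(f)=\gamma_l\theta^\mu$. Hence, by \eqref{eq:action},
\begin{equation}\label{eq:shift}
f_\pi(z_{l+d})=a_n^\mu z_la_n^{-\mu}.
\end{equation}

\begin{Lemma}
For $l\ge1$ and $2\le i\le n$, we have
\begin{equation}\label{eq:basis}
a_i^{\gamma_l}=a_n(z_{l+1}z_{l+2}\cdots z_{l+n-i})^{-1}.
\end{equation}
Moreover, $z_l,\ldots,z_{l+n-2},a_n$ is a basis of $F_n$.
\end{Lemma}

\begin{proof}
For $i=n$, the equality says that $a_n$ is fixed. For $2\le i<n$, the braid $\sigma_1$ fixes $a_i$, so $\gamma_l=\sigma_1^{i_l}\rho\gamma_{l+1}$ and \eqref{eq:action} give $a_i^{\gamma_l}=a_{i+1}^{\gamma_{l+1}}z_{l+1}^{-1}$. Thus \eqref{eq:basis} follows by descending induction on $i$. It shows that the subgroup generated by $z_l,\ldots,z_{l+n-2},a_n$ contains $a_1^{\gamma_l},\ldots,a_n^{\gamma_l}$, and so is $F_n$. Any $n$ generators of $F_n$ form a basis (see \cite[Chapter I]{ls}).
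\end{proof}

For $p\ge1$ and $1\le k\le n-1$, put
\[
w(p,k)=\begin{cases}
(g_0+\cdots+g_{i_p-2})^{\gamma_p}\,a_{k+1}^{\gamma_{p+k-1}}&\text{if }k<n-1,\\[1mm]
g_{i_p}^{\gamma_p}\,a_{n-1}^{\gamma_{p+k-1}}&\text{if }k=n-1.
\end{cases}
\]
If a block $B=[p,q]$ has length $k$, then $p+k-1$ equals $q$ when $p\le q$, and $q+d$ when $p>q$. In both cases $\omega(B)=\beta_{p+k-1}$, and therefore
\begin{equation}\label{eq:weight}
w(p,k)=W_I(B)^\gamma.
\end{equation}

\begin{Lemma}
If $\partial$ is a derivation with $\partial a_n=0$, then for every $p\ge1$,
\[
\partial z_p=\sum_{k=1}^{n-1}w(p,k)\,\partial z_{p+k}.
\]
\end{Lemma}

\begin{proof}
Put $m=i_p$, $v=a_2^{\gamma_p}$, and $y_j=a_1^{\sigma_1^j\rho\gamma_{p+1}}$ for $1\le j\le m$, so that $y_m=z_p$. Since $a_1^{\sigma_1}=a_2a_1^{-1}$ and $a_2^{\sigma_1}=a_2$, we have
\[
y_jy_{j-1}=v\qquad(2\le j\le m).
\]
Grouping the factors in pairs from the right, we obtain
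\[
y_my_{m-1}\cdots y_{m-j+1}=c_j^{\gamma_p}\qquad(0\le j\le m).
\]
The same relation gives $\partial y_j=\partial v-y_j\,\partial y_{j-1}$. Applying this for $j=m,\ldots,2$, we get
\begin{align}
\partial z_p
&=\sum_{j=0}^{m-2}(-1)^jy_m\cdots y_{m-j+1}\,\partial v+(-1)^{m-1}y_m\cdots y_2\,\partial y_1\notag\\
&=-(g_0+\cdots+g_{m-2})^{\gamma_p}\,\partial v+g_m^{\gamma_p}\,y_1^{-1}\partial y_1.\label{eq:two}
\end{align}
Now $a_1^{\sigma_1\rho}=a_3a_2^{-1}$ by \eqref{eq:action}, so \eqref{eq:basis} gives
\[
v=a_nz_{p+n-2}^{-1}\cdots z_{p+1}^{-1},\qquad
y_1=(a_3a_2^{-1})^{\gamma_{p+1}}=a_nz_{p+n-1}a_n^{-1}.
\]
We differentiate these two words and use \eqref{eq:basis} again:
\begin{align*}
-\partial v&=\sum_{k=1}^{n-2}a_nz_{p+n-2}^{-1}\cdots z_{p+k}^{-1}\,\partial z_{p+k}
=\sum_{k=1}^{n-2}a_{k+1}^{\gamma_{p+k-1}}\,\partial z_{p+k},\\
y_1^{-1}\partial y_1&=a_nz_{p+n-1}^{-1}\,\partial z_{p+n-1}
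=a_{n-1}^{\gamma_{p+n-2}}\,\partial z_{p+n-1}.
\end{align*}
Substitution in \eqref{eq:two} proves the lemma.
\end{proof}

We can now prove the theorem. Apply \eqref{eq:FH} to the basis $z_{d+1},\ldots,z_{d+n-1},a_n$ given by Lemma 1, and write $\partial_j=\partial/\partial z_{d+j}$. Since $f_\pi(a_n)=a_n$, the last diagonal entry of $J$ is $1$. By \eqref{eq:shift}, the others are $a_n^\mu\,\partial_jz_j$. Hence
\begin{equation}\label{eq:trace}
\calL(f)=-\Phi_{\beta(f)}\biggl(a_n^\mu\sum_{j=1}^{n-1}\partial_jz_j\biggr).
\end{equation}
Let $1\le j\le n-1$. If $j>d$, then $z_j$ is a basis element other than $z_{d+j}$, and $\partial_jz_j=0$. If $j\le d$, expand $\partial_jz_j$ by Lemma 2, and continue to expand each $\partial_jz_p$ with $p\le d$ that appears. Every resulting term ends in some $\partial_jz_q$ with $d<q\le d+n-1$, and this factor is $1$ if $q=d+j$ and $0$ otherwise. So in both cases
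\begin{equation}\label{eq:expand}
\partial_jz_j=\sum w(p_1,p_2-p_1)\,w(p_2,p_3-p_2)\cdots w(p_s,p_{s+1}-p_s),
\end{equation}
where the sum runs over all $s\ge1$ and all sequences
\[
j=p_1<\cdots<p_s\le d<p_{s+1}=d+j
\]
whose consecutive differences are at most $n-1$.

These differences add up to $d$, so the blocks $B_r$ with initial element $p_r$ and length $p_{r+1}-p_r$ $(1\le r\le s)$ form a partition $\calB$ of $\Z_d$. By \eqref{eq:weight}, the corresponding term of \eqref{eq:expand} is $W_I(\calB)^\gamma$. Conversely, a partition with initial elements $p_1<\cdots<p_s$ arises from exactly one such sequence. It has $j=p_1$, which is in the required range because $p_1\le p_1+d-p_s=|B_s|\le n-1$. Therefore
\begin{equation}\label{eq:exact}
\sum_{j=1}^{n-1}\partial_jz_j=\sum_{\calB\in\calP(d)}W_I(\calB)^\gamma,
\end{equation}
and Theorem 1 follows from \eqref{eq:trace}.\hfill$\square$

\begin{Example}
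For $d=2$, the expansion \eqref{eq:expand} reads
\[
\partial_1z_1=w(1,1)w(2,1)+w(1,2),\qquad \partial_2z_2=w(2,2),
\]
and $\partial_jz_j=0$ for $j>2$. The three terms belong to the partitions $\{(1),(2)\}$, $\{(1,2)\}$ and $\{(2,1)\}$, in agreement with \cite[Example 3(b)]{mat09}.
\end{Example}

\begin{Remark}
The equality \eqref{eq:exact} holds in $\Z F_n$ itself, before passing to Reidemeister classes. In matrix terms, Lemma 2 says that the reduced Jacobian matrix between two successive bases of Lemma 1 is a companion matrix with first row $(w(p,1),\ldots,w(p,n-1))$. Matsuoka's sum is the trace of the product of these matrices for $p=1,\ldots,d$.
\end{Remark}

\end{document}
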